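\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\B{\mathbb{B}}
\def\eps{\varepsilon}
\def\lm{\lambda}
\def\p{\pi_M}
\def\dk{\Delta(K)}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The Cost of Non-Absorption]{Markovian Persuasion: Sharp Bounds on the Cost of Non-Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Shaiderman proved that a patient sender who observes an ergodic Markov chain attains the static persuasion value exactly when the statically optimal beliefs contain an absorbing set. They asked how much he loses otherwise. Let $D$ be the least tolerance for which the nearly optimal beliefs contain an absorbing set. For $k$ states, a Lipschitz payoff and small $D$, we show that the loss lies between $\exp(-CD^{-(k-1)/2}\log(1/D))$ and $D$. The exponent $(k-1)/2$ is optimal for every $k\ge3$. For two states the least possible loss is quasi-polynomial, and we find its leading constant. We also extend the criterion to every finite Markov chain and every prior. In that generality we prove a bound with exponent $k/2$ that is uniform in the chain and optimal up to the constant in the exponential.
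\end{abstract}

\maketitle

\section{Introduction}

In Bayesian persuasion an informed sender commits to a rule for releasing information to a receiver, who acts on the belief she forms. By Kamenica and Gentzkow \cite{KG} and Aumann and Maschler \cite{AM}, the most the sender can get is the concavification of his payoff, evaluated at the prior. Suppose now that the interaction is repeated and that the state moves as a Markov chain. What is disclosed today then restricts the beliefs that can be induced tomorrow, and the static optimum may be out of reach.

Lehrer and Shaiderman \cite{LS} determined when it is within reach, for an irreducible and aperiodic chain. Call a set of beliefs absorbing if one step of the chain carries it into its own convex hull. Their main theorem states that the value of a patient sender equals the static value at the stationary distribution if and only if the statically optimal beliefs contain an absorbing set. When the condition fails, the theorem says only that the gap between the two values is positive. They ask whether this gap can be quantified in terms of the payoff and the transition matrix.\footnote{See Section 3.3 of \cite{LS}. Section numbers refer to the arXiv version of November 2021. That version also mentions a companion paper on general chains, which we have not seen.}

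We answer this question in the language of their theorem. We enlarge the set of optimal beliefs by tolerating a small loss, and call the least tolerance at which an absorbing set appears the \emph{defect}. Our main theorem bounds the gap on both sides by the defect. The case of zero defect is the criterion of \cite{LS}.

One might expect the gap to be at least a power of the defect. This is false, because the sender may be able to make the costly beliefs exponentially rare. With $k\ge3$ states, the logarithm of the inverse gap can grow like the inverse defect to the power $(k-1)/2$, and no larger power is possible. With two states it can grow like the square of the logarithm of the defect, and no faster.

A second group of results makes no assumption on the chain, which may be periodic, reducible, or have transient states. We extend the criterion to this setting and prove a lower bound on the gap whose constant depends on the number of states alone. The optimal power is now $k/2$.

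The closest work is \cite{LS}. Earlier, Renault, Solan and Vieille \cite{RSV} and Ely \cite{Ely} found optimal policies for special chains and payoffs. Ashkenazi-Golan et al.\ \cite{AHNS} solve the two-state model in the limit of short periods. Lehrer and Shaiderman \cite{LS2} and Shaiderman \cite{Sh} prove monotonicity properties in the discount factor, and \cite{Sh} bounds the rate of convergence to the asymptotic value. We know of no earlier lower bound on the gap in terms of the failure of absorption.

Several of our tools have known relatives. Our starting point, Proposition \ref{prop:formula}, describes the limit value by invariant measures, in the spirit of Renault and Venel \cite{RV}. We remove unsustainable beliefs by an approximate form of the set iterations of Bertsekas \cite{Be} and Abreu, Pearce and Stacchetti \cite{APS}. The use of a parallel body to count caps goes back to Dudley \cite{Du} and Bronshtein and Ivanov \cite{BI}. The scarcity of long segments on the boundary of a convex body is the theme of Ewald, Larman and Rogers \cite{ELR}.

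Section \ref{sec:model} recalls the model. Section \ref{sec:main} states the main theorem and its optimality, and Section \ref{sec:general} treats arbitrary chains. All proofs are collected in Section \ref{sec:proofs}.

\section{The Model}\label{sec:model}

The set of states is $K=\{1,\dots,k\}$, $k\ge2$. The state follows a Markov chain $(X_n)_{n\ge1}$ with initial law $p\in\dk$ and transition matrix $M$. In period $n$ the sender sees $X_n$ and sends a signal $s_n$ from a finite set with at least $k$ elements. He commits in advance to a strategy $\sigma$, which gives the law of $s_n$ as a function of all he has seen. The receiver sees only the signals. Her posterior $p_n$ is the law of $X_n$ given $s_1,\dots,s_n$, so that
\begin{equation}\label{eq:mart}
\E\,p_1=p,\qquad \E(p_{n+1}\mid s_1,\dots,s_n)=p_nM.
\end{equation}
The sender's stage payoff is $u(p_n)$, where $u:\dk\to\R$ is bounded and upper semicontinuous.\footnote{Every such $u$ occurs: let the receiver's action be a report of her belief.} For $\lm\in[0,1)$ his value is
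\[
v_\lm(p)=\sup_\sigma\,\E_{p,\sigma}\Big[(1-\lm)\sum_{n\ge1}\lm^{n-1}u(p_n)\Big].
\]

We use the following standard facts (see \cite{AM,KG,Rock}). If the current prior is a convex combination of $k$ beliefs, the sender can \emph{split} it, that is, induce these beliefs as posteriors with the given weights. If $g$ is bounded and upper semicontinuous on $\dk$, its least concave majorant $\Cav g$ is continuous, and is attained at each point by a split into at most $k$ beliefs. As in \cite[Section 6]{LS}, it follows that $v_\lm$ is concave and continuous, and that
\begin{equation}\label{eq:bellman}
v_\lm=\Cav\{q\mapsto(1-\lm)u(q)+\lm v_\lm(qM)\}.
\end{equation}
Indeed, the right-hand side defines a contraction on continuous functions. Its fixed point bounds the payoff of every strategy by \eqref{eq:mart}, and is attained by playing the maximizing splits.

Let $V=\{x\in\R^k:\sum_i x^i=0\}$, with Euclidean norm $|\cdot|$ and closed unit ball $\B$. Write $Tx=xM$ for $x\in V$. The letters $c$ and $C$ denote positive constants that may change from line to line.

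\section{The Main Theorem}\label{sec:main}

In this section, as in \cite{LS}, $u$ is continuous and $M$ is \emph{ergodic}, that is, irreducible and aperiodic. Its stationary distribution is $\p$. The limit $v_\infty=\lim_{\lm\to1}v_\lm(p)$ exists and does not depend on $p$. We study the \emph{gap}
\[
G=(\Cav u)(\p)-v_\infty .
\]

\subsection{The Defect.}
For $z\in\R^k$ put $f_z(q)=(\Cav u)(\p)+\langle z,q-\p\rangle$. Let $\Lambda$ be the non-empty set of those $z$ for which $f_z\ge u$ on $\dk$. For $z\in\Lambda$ and $\eps\ge0$ define
\[
\ell_z=f_z-u,\qquad A_z^\eps=\{q\in\dk:\ell_z(q)\le\eps\}.
\]
Thus $\ell_z(q)$ is the loss from inducing $q$, and $A_z^0$ is the contact set of \cite{LS}.

\begin{definition}
A non-empty set $E\subseteq\dk$ is \emph{$\delta$-absorbing} if $EM\subseteq\conv E+\delta\B$. It is \emph{$M$-absorbing} if this holds with $\delta=0$. The \emph{defect} of $z\in\Lambda$ is
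\[
D_z=\min\{\eps\ge0: A_z^\eps\text{ contains an $M$-absorbing set}\}.
\]
\end{definition}

The minimum exists because $\{\p\}$ is $M$-absorbing, and closures and Hausdorff limits of $M$-absorbing sets are $M$-absorbing.

\subsection{The Main Theorem.}
In this notation the criterion of \cite{LS} reads: $G=0$ if and only if $D_z=0$, for some or equivalently for all $z\in\Lambda$. We prove the following quantitative form.

\begin{theorem}\label{thm:main}
For every ergodic $M$ there is a constant $C$ such that the following holds for every continuous $u$ and every $z\in\Lambda$. First, $0\le G\le D_z$. Second, suppose that $D_z>0$, and let $\eta\in(0,1/2]$ be such that $|\ell_z(q)-\ell_z(q')|\le D_z/3$ whenever $|q-q'|\le\eta$. Then
\begin{equation}\label{eq:main}
G\ \ge\ D_z\exp\Big(-C\,\eta^{-(k-1)/2}\log\frac1\eta\Big).
\end{equation}
\end{theorem}

The upper bound can hold with equality.

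\begin{example}
Let $k=2$ and let the state switch with probability $3/4$. In the coordinate $x=q^1-1/2$ we have $Tx=-x/2$. Put
\[
H(x)=\max\{8x,-48x-7\},\qquad \ell(x)=\max\{0,\,1+H(x)-H(Tx)\},
\]
and $u=-\ell$. Since $\ell(-1/8)=\ell(1/2)=0$, we have $0\in\Lambda$ and $\ell_0=\ell$. Also $D_0\le\ell(0)=1$. By \eqref{eq:mart} and the convexity of $H$, every strategy satisfies $\E\ell(p_n)\ge1+\E H(p_n)-\E H(p_{n+1})$. Averaging over $n$ gives $G\ge1$. Hence $G=D_0=1$.
\end{example}

\subsection{The Optimality of the Exponent.}
Let $\Psi_M(\delta)$ be the supremum of $\log(1/G)$ over all $1$-Lipschitz payoffs $u$ such that $D_z\ge\delta$ for some $z\in\Lambda$. Thus $e^{-\Psi_M(\delta)}$ is the gap that a defect of $\delta$ guarantees.

\begin{theorem}\label{thm:sharp}
Let $k\ge3$. The following hold for all small $\delta>0$, with constants depending only on $M$.
\begin{itemize}
\item[(i)] For every ergodic $M$, $\ \Psi_M(\delta)\le C\delta^{-(k-1)/2}\log(1/\delta)$.
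\item[(ii)] Let $M_{ij}=(1+\beta)/k-\beta\mathbf 1_{\{i=j\}}$, where $0<\beta\le1/k$. Then $\Psi_M(\delta)\ge c\,\delta^{-(k-1)/2}$.
\item[(iii)] For $k=3$ there is an ergodic $M$ with $\Psi_M(\delta)\ge c\,\delta^{-1}\log\log(1/\delta)$.
\end{itemize}
\end{theorem}

By (ii), the exponent in \eqref{eq:main} is optimal even for symmetric chains that are arbitrarily close to an i.i.d.\ process. By (iii), the bound becomes false if the logarithm is deleted. We do not determine the exact order of this secondary factor.

With two states, $T$ is multiplication by the second eigenvalue of $M$. If that eigenvalue is non-negative, then $G=0$ for every $u$ \cite[Section 5]{LS}. The next theorem settles the other case.

\begin{theorem}\label{thm:two}
Let $k=2$ and let the second eigenvalue of $M$ be $-\rho$, where $0<\rho<1$. Then, as $\delta\to0$,
\[
\Psi_M(\delta)=\frac{\log^2(1/\delta)}{2\log(1/\rho)}+O\big(\log(1/\delta)\big).
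\]
\end{theorem}

\section{Additional Results: Arbitrary Markov Chains}\label{sec:general}

Now let $M$ be any stochastic matrix, $p$ any prior, and $u$ bounded and upper semicontinuous. This covers a receiver with finitely many actions who breaks ties in favor of the sender.

\subsection{Absorbing Cycles.}
Let $r$ be the least positive integer for which $\Pi=\lim_nM^{rn}$ exists. Each recurrent class has period at most $k$, so $r\le k!$. For $j\in\Z/r\Z$ put $\pi_j=p\Pi M^j$. The static benchmark is
\[
U(p)=\frac1r\sum_j(\Cav u)(\pi_j).
\]
Let $F_j$ be the face of $\dk$ that has $\pi_j$ in its relative interior. Choose affine functions $f_j$ with $f_j\ge u$ on $F_j$ and $f_j(\pi_j)=(\Cav u)(\pi_j)$. The sets
\[
A_j^\eps=\{q\in F_j:f_j(q)-u(q)\le\eps\},\qquad\eps\ge0,
\]
are compact and non-empty.

\begin{definition}
A family $(E_j)_{j\in\Z/r\Z}$ of non-empty subsets of $\dk$ is a \emph{$\delta$-absorbing cycle} if
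\[
E_jM\cup\{\pi_{j+1}\}\subseteq\conv E_{j+1}+\delta\B\qquad\text{for all }j.
\]
A family $(Z^j)$ \emph{contains} the cycle if $E_j\subseteq Z^j$ for all $j$.
\end{definition}

\begin{theorem}\label{thm:criterion}
The limit $v_\infty(p)=\lim_{\lm\to1}v_\lm(p)$ exists, and the gap $G(p)=U(p)-v_\infty(p)$ is non-negative. The following are equivalent.
\begin{itemize}
\item[(i)] $G(p)=0$.
\item[(ii)] For some choice of $(f_j)$, the family $(A_j^0)$ contains a $0$-absorbing cycle.
\item[(iii)] For every choice of $(f_j)$, the family $(A_j^0)$ contains a $0$-absorbing cycle of countable sets.
\end{itemize}
\end{theorem}

\subsection{A Uniform Bound.}
The next bound involves neither a mixing time nor a modulus of continuity.

\begin{theorem}\label{thm:uniform}
There are constants $c,C,\delta_0>0$, depending only on $k$, such that the following hold for every $\eps>0$.
\begin{itemize}
\item[(i)] If $0<\delta\le1$ and $(A_j^\eps)$ contains no $\delta$-absorbing cycle, then
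\[
G(p)\ge\eps\exp(-C\delta^{-k/2}).
\]
\item[(ii)] For every $0<\delta\le\delta_0$ there are a matrix $M$ with positive entries and a Lipschitz $u$ that satisfy the hypothesis of \emph{(i)} and
\[
G(p)\le\eps\exp(-c\,\delta^{-k/2}).
\]
\end{itemize}
\end{theorem}

\section{Proofs}\label{sec:proofs}

We begin with arbitrary chains, then specialize to ergodic ones, and finish with the examples.

\subsection{Stationary Laws of Beliefs.}
Call a family $(\mu_j)_{j\in\Z/r\Z}$ of probability measures on $\dk$ \emph{admissible} if $\mu_j$ has barycenter $\pi_j$ and
\begin{equation}\label{eq:cx}
\int H(qM)\,d\mu_j(q)\le\int H\,d\mu_{j+1}
\end{equation}
for every $j$ and every continuous convex $H$.

\begin{proposition}\label{prop:formula}
The limit $v_\infty(p)$ exists and equals the maximum of $\frac1r\sum_j\int u\,d\mu_j$ over admissible families.
\end{proposition}

\begin{proof}
Fix $\lm$ and an optimal strategy, and let $\nu_n$ be the law of $p_{n+1}$. For $0\le j\le r$ put $\mu_j^\lm=(1-\lm^r)\sum_{n\ge0}\lm^{rn}\nu_{rn+j}$. By \eqref{eq:mart} and Jensen's inequality, these measures satisfy \eqref{eq:cx} for $0\le j<r$. Their barycenters tend to $\pi_j$ as $\lm\to1$. Moreover,
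\[
\mu_0^\lm=(1-\lm^r)\nu_0+\lm^r\mu_r^\lm,\qquad
v_\lm(p)=\sum_{j=0}^{r-1}\frac{(1-\lm)\lm^j}{1-\lm^r}\int u\,d\mu_j^\lm .
\]
Take weak limits along a sequence that realizes $\limsup v_\lm(p)$. The limits satisfy $\mu_r=\mu_0$, so they form an admissible family. Upper semicontinuity gives $\limsup v_\lm(p)\le\frac1r\sum_j\int u\,d\mu_j$.

Conversely, let $(\mu_j)$ be admissible and put $a_j=\int v_\lm\,d\mu_j$. By \eqref{eq:bellman}, and \eqref{eq:cx} with $H=-v_\lm$, we have $a_j\ge(1-\lm)\int u\,d\mu_j+\lm a_{j+1}$. Hence
\[
v_\lm(\pi_0)\ge a_0\ge(1-\lm)\sum_{n\ge0}\lm^n\int u\,d\mu_n
\ \longrightarrow\ \frac1r\sum_j\int u\,d\mu_j .
\]
Given $\eps\in(0,1)$, fix $n$ with $pM^{rn}\ge(1-\eps)\pi_0$ coordinatewise. Concavity gives $v_\lm(pM^{rn})\ge v_\lm(\pi_0)-2\eps\|u\|_\infty$. By keeping silent for $rn$ periods the sender ensures that $v_\lm(p)\ge v_\lm(pM^{rn})-2(1-\lm^{rn})\|u\|_\infty$. Let $\lm\to1$ and then $\eps\to0$.
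\end{proof}

A measure with barycenter $\pi_j$ is carried by $F_j$. Therefore
\begin{equation}\label{eq:gap}
G(p)=\min_{(\mu_j)\text{ admissible}}\ \frac1r\sum_j\int_{F_j}(f_j-u)\,d\mu_j\ \ge0 .
\end{equation}

\begin{lemma}\label{lem:upper}
If $(A_j^\eps)$ contains a $0$-absorbing cycle $(E_j)$, then $G(p)\le\eps$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, a sender who starts from $\pi_0$ can split so that $p_{n+1}\in E_n$ for all $n\ge0$. Then $\E u(p_{n+1})\ge f_n(\pi_n)-\eps$, so $v_\infty(\pi_0)\ge U(p)-\eps$. The priors $p$ and $\pi_0$ have the same admissible families, so $v_\infty(p)=v_\infty(\pi_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
In view of \eqref{eq:gap} and Lemma \ref{lem:upper}, it remains to show that (i) implies (iii). Let $(\mu_j)$ attain the minimum in \eqref{eq:gap}, and let $E_j$ be the support of $\mu_j$. Then $E_j\subseteq A_j^0$ and $\pi_j\in\conv E_j$. Taking $H=\dist(\cdot,\conv E_{j+1})$ in \eqref{eq:cx} gives $E_jM\subseteq\conv E_{j+1}$.

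To obtain countable sets we argue as in \cite{LS}. For each $j$ select finitely many points of $E_j$ whose hull contains $\pi_j$. Whenever $q\in E_j$ is selected, also select finitely many points of $E_{j+1}$ whose hull contains $qM$. The selected points form the required cycle.
\end{proof}

\subsection{Removing Unsustainable Beliefs.}
In this subsection $|\cdot|$ may be any Euclidean norm on $V$ in which $\dk$ has diameter at most $2$. We write $\vol$ for the associated $(k-1)$-dimensional volume.

\begin{lemma}\label{lem:cap}
Let $Q'\subseteq Q$ be compact convex subsets of $V$, with $Q'$ possibly empty, and let $0<t\le2$. Suppose that $Q$ contains a segment $I$ of length $a\ge0$ at distance at least $t$ from $Q'$. Then, with $c$ depending only on $k$,
\[
\vol(Q+\B)-\vol(Q'+\B)\ge c\max\{t^{k/2},\,a\,t^{(k-1)/2}\}.
\]
\end{lemma}

\begin{proof}
Choose a unit vector $\theta$ and $b\in\R$ such that $\langle\theta,\cdot\rangle\le b$ on $Q'$ and $\langle\theta,\cdot\rangle\ge b+t$ on $I$. The cap $W=\{x\in\B:\langle\theta,x\rangle>1-t\}$ has volume at least $ct^{k/2}$ and lies within $\sqrt{2t}$ of $\theta$. The set $I+W$ lies in $Q+\B$ and misses $Q'+\B$. It contains $1+\lfloor a/(3\sqrt t)\rfloor$ disjoint translates of $W$.
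\end{proof}

Let $Z^j\subseteq\dk$, $j\in\Z/r\Z$, be non-empty compact sets, and let $0<t\le1$. Define
\begin{equation}\label{eq:peel}
\begin{gathered}
Z_0^j=Z^j,\qquad Q_n^j=\conv Z_n^j,\\
Z_{n+1}^j=\{q\in Z_n^j:\dist(qM,Q_n^{j+1})\le t\}.
\end{gathered}
\end{equation}
Let $N$ be the first index such that, for some $j$, either $Z_{N+1}^j=\emptyset$ or $\dist(\pi_j,Q_N^j)>t$. For $n<N$ let $h_n$ be the maximum over $j$ of the Hausdorff distance between $Q_n^j$ and $Q_{n+1}^j$.

The next lemma bounds from below the frequency with which beliefs leave the sets $Z^j$.

\begin{lemma}\label{lem:peel}
Suppose that $(Z^j)$ contains no $2t$-absorbing cycle.
\begin{itemize}
\item[(i)] We have $h_n>t$ for all $n<N$, and $\sum_{n<N}h_n^{k/2}\le C$, where $C$ depends only on $k$. In particular, $N$ is finite.
\item[(ii)] Every admissible family satisfies
\[
\max_j\mu_j(\dk\setminus Z^j)\ \ge\ \frac t3\prod_{n<N}\Big(1+\frac{h_n}t\Big)^{-1}.
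\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $n<N$ the sets $Z_{n+1}^j$ are non-empty, and
\[
Z_{n+1}^jM\cup\{\pi_{j+1}\}\subseteq Q_n^{j+1}+t\B\subseteq Q_{n+1}^{j+1}+(t+h_n)\B .
\]
So they form a $(t+h_n)$-absorbing cycle, and $h_n>t$. By Lemma \ref{lem:cap} with $a=0$, the sum $\sum_j\vol(Q_n^j+\B)$ drops by at least $ch_n^{k/2}$ at step $n$. Initially it is at most $k!\vol(3\B)$.

(ii) Denote the left-hand side by $g$. For $n\le N$ put
\[
I_n=\max_j\int\dist(q,Q_n^j)\,d\mu_j(q),\qquad J_n=g+I_n/t .
\]
The hulls decrease with $n$, so every $q\in Z^j\setminus Z_{n+1}^j$ has $\dist(qM,Q_n^{j+1})>t$. Markov's inequality and \eqref{eq:cx} with $H=\dist(\cdot,Q_n^{j+1})$ give
\begin{equation}\label{eq:mass}
\mu_j(\dk\setminus Z_{n+1}^j)\le J_n .
\end{equation}
For $n<N$ we have
\[
\dist(q,Q_{n+1}^j)\le\dist(q,Q_n^j)+h_n\mathbf 1_{\{q\notin Z_{n+1}^j\}}.
\]
Integration gives $I_{n+1}\le I_n+h_nJ_n$, that is, $J_{n+1}\le(1+h_n/t)J_n$. Since $I_0\le2g$, we have $J_0\le3g/t$.

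It remains to see that $J_N\ge1$. If some $Z_{N+1}^j$ is empty, this follows from \eqref{eq:mass}. Otherwise, Jensen's inequality gives $I_N\ge\dist(\pi_j,Q_N^j)>t$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(i)]
Apply Lemma \ref{lem:peel} with $Z^j=A_j^\eps$ and $t=\delta/2$. Since $h_n>t$ and $k\ge2$,
\[
\sum_{n<N}\log(1+h_n/t)\le\sum_{n<N}(h_n/t)^{k/2}\le Ct^{-k/2}.
\]
By \eqref{eq:gap}, $G(p)\ge\frac{\eps t}{3r}\exp(-Ct^{-k/2})$. Enlarging $C$ absorbs the factor $t/(3r)$.
\end{proof}

\subsection{Ergodic Chains.}
From now on $M$ is ergodic. Then $r=1$, and we drop the index $j$. We place the origin at $\p$, so that $\dk$ becomes a neighborhood of $0$ in $V$ and $M$ acts as $T$.

In this subsection we use a multiple of the Euclidean norm $(\sum_{n\ge0}|T^nx|^2)^{1/2}$, scaled so that $\dk$ has diameter $1$. In this norm $|Tx|\le\rho|x|$ for some $\rho\in(0,1)$. The change of norm affects only constants depending on $M$.

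\begin{lemma}\label{lem:round}
There is a constant $C$ such that the $C\delta$-neighborhood of every $\delta$-absorbing set $E$ contains an $M$-absorbing set.
\end{lemma}

\begin{proof}
Let $s=\delta/(1-\rho)$. Then
\[
T(E+s\B)\subseteq\conv E+(\delta+\rho s)\B=\conv(E+s\B).
\]
Fix $b>0$ with $b\B\subseteq\dk$. By linearity, $T$ also maps the set
\[
\tfrac b{b+s}(E+s\B)=\tfrac b{b+s}E+\tfrac s{b+s}(b\B)
\]
into its convex hull. This set lies in $\dk$ and within $s/b$ of $E$.
\end{proof}

The next lemma lowers the exponent from $k/2$ to $(k-1)/2$. Because $T$ contracts, the process \eqref{eq:peel} cannot continue by removing only small caps. It must keep removing long segments, and these cost more volume.

\begin{lemma}\label{lem:length}
Let $0<\delta\le1$, and let $Z\subseteq\dk$ be a non-empty compact set with no $\delta$-absorbing subset. Run \eqref{eq:peel} with $t=a\delta/2$, where $a=(1-\rho)/4$. Then $N\le C\delta^{-(k-1)/2}$.
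\end{lemma}

\begin{proof}
Let $R_i=((1+\rho)/2)^i$, and let $J$ be the first index with $R_J\le\delta/2$. Then $t\le R_J$. For $i<J$ we have $t\le aR_i$, and so
\begin{equation}\label{eq:radii}
\rho R_i+t\le R_{i+1}-aR_i\le(1-a)R_{i+1}.
\end{equation}
For $J\le n\le N$ and $1\le i\le J$, say that $n$ has \emph{type} $i$ if $Q_{n-i}\cap R_i\B$ contains a segment of length $aR_i$ that misses $Q_n+t\B$.

We claim that every such $n$ has a type. Suppose that $n$ has none, and put
\[
E=\bigcup_{i=0}^J(Z_{n-i}\cap R_i\B).
\]
Then $\emptyset\ne Z_n\subseteq E\subseteq Z$. We reach a contradiction by showing that $E$ is $\delta$-absorbing.

Let $x\in Z_{n-i}\cap R_i\B$. If $i=J$, then $|Tx-x|\le\delta$. If $i<J$, choose $y\in Q_{n-i-1}$ with $|Tx-y|\le t$. By \eqref{eq:radii}, $|y|\le(1-a)R_{i+1}$. Write $y=\sum_l\alpha_ly_l$, a convex combination of points $y_l\in Z_{n-i-1}$.

If $|y_l|\le R_{i+1}$, put $y_l'=y_l$, which belongs to $E$. Otherwise the segment $[y,y_l]$ begins with a piece of length $aR_{i+1}$ that lies in $Q_{n-i-1}\cap R_{i+1}\B$. Since $n$ does not have type $i+1$, this piece contains a point $y_l'\in Q_n+t\B$. In both cases
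\[
y_l'\in\conv E+t\B,\qquad y_l'-y=\tau_l(y_l-y)\quad\text{with }\tau_l\ge0 .
\]
Either some $\tau_l$ vanishes, or $\sum_l(\alpha_l/\tau_l)(y_l'-y)=0$. Either way $y$ is a convex combination of the $y_l'$. Hence $Tx\in\conv E+2t\B$. As $2t\le\delta$, the claim follows.

Now fix $i$ and put $\Phi_i(n)=\vol\big((R_i^{-1}Q_n\cap\B)+\B\big)$. This sequence is non-increasing and lies in $[0,\vol(2\B)]$, so
\[
\sum_{n=J}^N\big(\Phi_i(n-i)-\Phi_i(n)\big)\le i\vol(2\B).
\]
By Lemma \ref{lem:cap}, each $n$ of type $i$ contributes at least $ca(t/R_i)^{(k-1)/2}$ to this sum. Consequently,
\[
N\le J+Ct^{-(k-1)/2}\sum_{i\ge1}iR_i^{(k-1)/2}\le C\delta^{-(k-1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E\subseteq A_z^{D_z}$ be compact and $M$-absorbing. Its hull is closed and $T$-invariant, so it contains the origin. Thus $E$ is a $0$-absorbing cycle, and $G\le D_z$ by Lemma \ref{lem:upper}.

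Suppose that $D_z>0$ and let $Z=A_z^{D_z/3}$. Put $\delta=c\eta$, where $c$ is small and depends only on $M$. If $Z$ had a $\delta$-absorbing subset, Lemma \ref{lem:round} would give an $M$-absorbing subset of $A_z^{2D_z/3}$, contrary to the definition of $D_z$. So Lemmas \ref{lem:peel} and \ref{lem:length} apply with $t=a\delta/2$. By \eqref{eq:gap} and $h_n\le1$,
\[
G\ge\frac{D_z}3\cdot\frac t3\Big(1+\frac1t\Big)^{-N},\qquad N\le C\eta^{-(k-1)/2}.
\]
This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $u$ be $1$-Lipschitz and $z\in\Lambda$. Then $\langle z,x\rangle\ge\min u-\max u\ge-\sqrt2$ on $\dk$, which is a neighborhood of $0$. So $\ell_z$ is Lipschitz with a constant depending only on $M$. If $D_z\ge\delta$, we may therefore take $\eta=c\delta$ in Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:two}]
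Here $V=\R$ and $Tx=-\rho x$. Let $u$ be $1$-Lipschitz with $D_z\ge\delta$. As in the last two proofs, $Z=A_z^{\delta/3}$ has no $2t$-absorbing subset for $t=c\delta$. Applying this to singletons shows that $|x|>t$ on $Z$.

Put $s_n=\max_{x\in Z_n}|x|$. We claim that $s_{n+1}<\rho s_n$ for $n<N$. By symmetry assume that $x=s_{n+1}$ belongs to $Z_{n+1}$. Then $y=\min Z_n$ satisfies $y\le-\rho x+t$, and so $y<0$. If $\rho s_n\le x$, then $Ty\in[0,x]$ and $Tx\in[y-t,0]$. The set $\{x,y\}$ would then be $t$-absorbing, which proves the claim.

It follows that $t<s_n\le\rho^n$ for $n\le N$, and that $h_n\le2\rho^n$. Hence
\[
\sum_{n<N}\log\Big(1+\frac{h_n}t\Big)\le\sum_{n\ge0:\,\rho^n>t}\log\frac{3\rho^n}t
=\frac{\log^2(1/t)}{2\log(1/\rho)}+O\big(\log(1/t)\big).
\]
Lemma \ref{lem:peel} and \eqref{eq:gap} complete the proof.
\end{proof}

\subsection{Payoffs with a Small Gap.}
We return to the standard norm. All our examples have the following form.

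\begin{lemma}\label{lem:tool}
Assume that $\|T\|\le1$. Let $Z\subseteq\dk$ be finite with $0\in\conv Z$, and let $u=-\dist(\cdot,Z)$. Then $0\in\Lambda$, $\ell_0=-u$, and the following hold.
\begin{itemize}
\item[(i)] If $Z$ has no $3\delta$-absorbing subset, then $A_0^\delta$ has no $\delta$-absorbing subset. In particular, $D_0\ge\delta$.
\item[(ii)] Let $(x_n)$ be a finite family in $\dk$, and let $W$ be a stochastic matrix with $\sum_jW_{nj}x_j=Tx_n$ for all $n$. Then $G\le\sqrt2\,\mu\{n:x_n\notin Z\}$ for every stationary law $\mu$ of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertions hold because $u\le0$ and $(\Cav u)(0)=0$. If $E\subseteq A_0^\delta$ is $\delta$-absorbing, then $E'=Z\cap(E+\delta\B)$ is non-empty and
\[
TE'\subseteq\conv E+2\delta\B\subseteq\conv E'+3\delta\B .
\]
This proves (i). In (ii), the law of $x_n$ under $\mu$ satisfies \eqref{eq:cx} by Jensen's inequality. Its barycenter is fixed by $T$, and so equals $0$. Now use \eqref{eq:gap}.
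\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:two}]
Identify $V$ with $\R$. Put $s_n=4\delta\sum_{i=1}^n\rho^{-i}$ and $x_n=(-1)^ns_n$. Let $N$ be the largest index with $[-s_N,s_N]\subseteq\dk$, so that $N=\log(1/\delta)/\log(1/\rho)+O(1)$. Let $Z=\{x_1,\dots,x_N\}$. The point
\[
Tx_n=(-1)^{n+1}(s_{n-1}+4\delta)
\]
is at distance at least $4\delta$ from $\conv\{x_1,\dots,x_n\}$. By considering the last point of a subset, we see that $Z$ has no $3\delta$-absorbing subset.

We define $W$ on $\{1,\dots,N+1\}$, where $x_{N+1}$ is redefined to be $Tx_N$. Split $Tx_1$ between $x_1$ and $x_2$. For $2\le n<N$, split $Tx_n$ between $x_{n-1}$ and $x_{n+1}$. The weight of $x_{n+1}$ is $4\delta/(s_{n+1}-s_{n-1})\le\rho^n/2$. From $N$ move to $N+1$. Finally, split $Tx_{N+1}=\rho^2x_N$ between $x_N$ and $x_{N-1}$. The weight of $x_{N-1}$ is at least $(1-\rho^2)/2$.

Under a stationary law, the flows into and out of $\{1,\dots,n\}$ are equal. This gives $\mu(n+1)\le\rho^n\mu(n)$ for $2\le n\le N-2$, and $\mu(N+1)\le C\rho^{N-1}\mu(N-1)$. By Lemma \ref{lem:tool}, $D_0\ge\delta$ and $G\le C\rho^{N(N-1)/2}$.
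\end{proof}

For the remaining examples we again list beliefs so that each can be sustained only with the help of later ones. Weights record how rarely the end of the list is reached.

\begin{definition}
Let $T$ be a linear map of a Euclidean space with unit ball $\B$, and let $0<c<1$. A \emph{ladder} for $T$, with constant $c$ and \emph{step} $\delta$, is a finite sequence of points $w_n\in c^{-1}\B$ and weights $\phi_n\ge0$ such that:
\begin{itemize}
\item[(L1)] $\dist(Tw_n,\conv\{w_j:j\le n\})\ge\delta$ for every $n$;
\item[(L2)] the \emph{base} $Q=\conv\{w_j:\phi_j\le1\}$ contains $c\B$;
\item[(L3)] for every $n$ but the last, there is a random index $\xi$ with $\E w_\xi=Tw_n$ and $\E\phi_\xi\le(1-c)\phi_n+1$.
\end{itemize}
The last weight is the \emph{height} of the ladder.
\end{definition}

Note that (L3) holds whenever $Tw_n\in Q$.

\begin{lemma}\label{lem:ladder}
Let $\p$ be uniform and $\|T\|\le1-\kappa$, where $\kappa>0$. Suppose that $T$ has a ladder with constant $c$, step $\delta$ and height $\Phi$. Then there is a $1$-Lipschitz $u$ with $0\in\Lambda$ such that $A_0^{c'\delta}$ has no $c'\delta$-absorbing subset and $G\le C/(\kappa\Phi)$. Here $c'$ and $C$ depend only on $c$ and $k$.
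\end{lemma}

\begin{proof}
Multiply the points by $c/k$, so that they lie in $k^{-1}\B\subseteq\dk$, and let $Z$ be the resulting set. By (L1) and Lemma \ref{lem:tool}(i), the first assertion holds with $c'=c/(4k)$.

Let $N$ be the last index. By (L2), there is a positive integer $J\le C/\kappa$ with $T^{J+1}w_N\in Q$. Append the points $w_{N+i}=T^iw_N$, $1\le i\le J$, with weight $0$. Let $W$ follow (L3) at each $n<N$, move from $N+i$ to $N+i+1$ for $0\le i<J$, and split $Tw_{N+J}$ among the points that span the base.

At every index $n$ the expected next weight is at most $(1-c)\phi_n+1$. So a stationary law satisfies $\sum_n\mu(n)\phi_n\le1/c$, and $\mu(N)\le1/(c\Phi)$. Each appended index has mass $\mu(N)$. Lemma \ref{lem:tool}(ii) gives $G\le\sqrt2J/(c\Phi)$.
\end{proof}

The main construction places the points on a slowly expanding spiral. In it, $\pi$ has its usual numerical meaning.

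\begin{lemma}\label{lem:spiral}
Let $m\ge1$. Let $P$ be either $-\mathrm{Id}$ on $\R^m$ or, if $m\ge2$, the rotation by $2\pi/3$ in the first two coordinates. There are $b,c>0$, depending only on $m$ and $P$, with the following property. If $n_0$ is a large integer, $\tau=\pi/(12n_0)$ and $\kappa=b\tau^2$, then $T'=(1-\kappa)P$ has a ladder with constant $c$, step $\tau^2$ and height at least $\exp(c\tau^{-m-1})$.
\end{lemma}

\begin{proof}
For $m=1$ take $\kappa=\tau^2$, $N=\lfloor1/(8\tau^2)\rfloor$ and
\[
w_n=(-1)^n(1+4n\tau^2),\qquad\phi_n=(4/3)^{n-N},\qquad0\le n\le2N .
\]
The base contains $[-1,1]$, and hence $T'w_0$. Since $1\le|w_n|\le2$, we have $|w_n|-2\tau^2\le|T'w_n|\le|w_n|-\tau^2$. This gives (L1). It also shows that, for $0<n<2N$, the point $T'w_n$ splits between $w_{n-1}$ and $w_{n+1}$ with weight at most $3/8$ on the latter. As $\frac38\cdot\frac43+\frac58\cdot\frac34<1$, (L3) holds.

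Now let $m\ge2$. Write $\R^m=\mathbb C\times\R^{m-2}$, and let $\nu\in\{2,3\}$ be the order of $P$.

\emph{Step 1: the points.} Let $Y=[0,\frac1{2\sqrt m}]^{m-2}$ if $\nu=2$, and $Y=[-\frac1{2\sqrt m},\frac1{2\sqrt m}]^{m-2}$ if $\nu=3$. Put
\[
\Omega=\{(\sqrt{1-|y|^2}\,e^{is},y):y\in Y,\ s\in\R\},\qquad\widehat\Omega=\conv(\Omega\cup P\Omega).
\]
The set $\widehat\Omega$ is $P$-invariant, centrally symmetric and full-dimensional. Fix $b_0\in(0,1]$ with $b_0\B\subseteq\widehat\Omega$, and set
\[
\kappa=42\tau^2/b_0,\qquad b_1=60/b_0,\qquad h=(b_1+1)\tau .
\]

List the $n_1$ points of $Y\cap h\Z^{m-2}$ so that consecutive points are neighbors. (For $m=2$ we have $n_1=1$.) Form a self-avoiding path in the lattice $h\Z^{m-2}\times h^2\Z$ as follows: run through the list at altitude $0$, rise by $h^2$, run through the list backwards, rise by $h^2$, and so on. Traverse each edge in time $\pi/12$, using one fixed smooth monotone parametrization that is constant near its ends.

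This gives a smooth path $(y(s),g(s))$, $s\ge0$, with $g$ non-decreasing. Its first and second derivatives are $O(h)$. Times that differ by at least $\pi/6$ belong to disjoint edges. Hence
\begin{equation}\label{eq:sep}
s-s'\ge\pi/6\quad\Longrightarrow\quad g(s)-g(s')\ge h^2\ \text{ or }\ |y(s)-y(s')|\ge h .
\end{equation}
Let $N=n_0n_1\lceil h^{-2}\rceil$, so that $N\ge c\tau^{-m-1}$. For $0\le n\le2N$ define
\[
\gamma(s)=e^{g(s)}\big(\sqrt{1-|y(s)|^2}\,e^{is},\,y(s)\big),\quad w_n=P^n\gamma(n\tau),\quad\phi_n=e^{\alpha(n-N)},
\]
where $\alpha>0$ is a constant fixed in Step 3. For small $\tau$ we have $g\le3$, $|\gamma|\le21$ and $|\gamma''|\le21$ on $[0,2N\tau]$. With $L=24n_0n_1$ we also have
\begin{equation}\label{eq:period}
w_{n+L}=e^{24h^2}w_n .
\end{equation}

\emph{Step 2: condition} (L2). Each point of the list is visited during the last run before time $N\tau$. In the preceding time interval of length $2\pi$, the angle makes a full turn, $y$ moves by $o(1)$, and $g=1+o(1)$. Consider the indices $n\le N$ that are congruent to $0$, and those congruent to $1$, modulo $\nu$. The corresponding points come within $o(1)$ of every point of $e\Omega$ and of $eP\Omega$, respectively. Therefore
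\[
Q+o(1)\B\supseteq e\widehat\Omega\supseteq2\widehat\Omega+(e-2)b_0\B .
\]
Comparing support functions gives $Q\supseteq2\widehat\Omega\supseteq b_0\B$ for small $\tau$.

\emph{Step 3: condition} (L3). If $n<2L$, then $g(n\tau)\le48h^2$, so $T'w_n\in2\widehat\Omega\subseteq Q$. Let $2L\le n<2N$. Let $\zeta$ equal $1-\nu$ with probability $1/\nu$, and $1$ otherwise. Then $\E\zeta=0$, $\E\zeta^2\le2$ and $w_{n+\zeta}=P^{n+1}\gamma((n+\zeta)\tau)$. Taylor's formula gives
\[
|\E w_{n+\zeta}-Pw_n|\le21\tau^2 .
\]
Let $\chi$ be an independent Bernoulli variable with mean $b_2=\tau^2/(24h^2)$, which does not depend on $\tau$. Put $\xi'=n+\zeta-\chi L$. By \eqref{eq:period}, $|\E w_{\xi'}-Pw_n|\le42\tau^2=\kappa b_0$. Hence
\[
T'w_n=(1-\kappa)\E w_{\xi'}+\kappa x\qquad\text{for some }x\in b_0\B\subseteq Q .
\]
Let $\xi=\xi'$ with probability $1-\kappa$, and otherwise draw $\xi$ from a split of $x$ among $w_0,\dots,w_N$. For a small constant $\alpha$,
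\[
\E e^{\alpha(\xi'-n)}\le(1+O(\alpha^2))(1-b_2+b_2e^{-\alpha})\le1-c .
\]
This proves (L3). The height is $e^{\alpha N}$, as required.

\emph{Step 4: condition} (L1). Fix $n$, and write $y=y(n\tau)$, $g=g(n\tau)$ and $a=\sqrt{1-|y|^2}$, so that $a^2\ge3/4$. We separate with a unit vector that points slightly ahead of $T'w_n$, namely $\theta=P^{n+1}(ae^{i(n+b_1)\tau},y)$. Then
\begin{equation}\label{eq:target}
e^{-g}\langle\theta,T'w_n\rangle\ge1-\kappa-\tfrac12a^2b_1^2\tau^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:others}
e^{-g}\langle\theta,w_j\rangle\le1-\tfrac12a^2\sin^2h\qquad\text{for all }j\le n .
\end{equation}
Put $\omega_j=w_j/|w_j|$. Then $\langle\theta,w_j\rangle=e^{g(j\tau)}(1-\frac12|\theta-\omega_j|^2)$ and $g(j\tau)\le g$. So it is enough to show that $g(j\tau)\le g-h^2$ or $|\theta-\omega_j|\ge a\sin h$.

Suppose that $(n-j)\tau\ge\pi/6$. Comparing the last $m-2$ coordinates gives $|\theta-\omega_j|\ge|y-y(j\tau)|$. For $\nu=2$ this uses $|y+y'|\ge|y-y'|$, which holds for $y,y'\in Y$. Now \eqref{eq:sep} applies.

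Suppose that $(n-j)\tau<\pi/6$. The arguments of the complex coordinates of $\theta$ and $\omega_j$ differ by
\[
2\pi(n+1-j)/\nu+(n-j+b_1)\tau ,
\]
and the second term lies in $[0,\pi/4]$. If $\nu$ does not divide $n+1-j$, the sum is at distance at least $2\pi/3-\pi/4>h$ from $2\pi\Z$. If it does, then $n-j\ge1$, and the distance is at least $(b_1+1)\tau=h$. In both cases $|\theta-\omega_j|\ge a\sin h$. This proves \eqref{eq:others}.

For small $\tau$ we have $\sin^2h-b_1^2\tau^2\ge2b_1\tau^2$. So the right-hand side of \eqref{eq:target} exceeds that of \eqref{eq:others} by at least $\frac34b_1\tau^2-\kappa\ge\tau^2$. As $g\ge0$, (L1) follows.
\end{proof}

The ratio of consecutive permitted values of $\tau$ tends to $1$. So in the next two proofs, for every small $\delta$, we can choose $\tau^2$ of order $\delta$ such that the tolerance supplied by Lemma \ref{lem:ladder} is at least $\delta$.

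\begin{proof}[Proof of Theorem \ref{thm:uniform}(ii)]
Let $R$ be the permutation matrix of a transposition if $k=2$, and of a $3$-cycle if $k\ge3$. On $V$ it acts as a map $P$ of Lemma \ref{lem:spiral}, with $m=k-1$. The positive matrix $M_{ij}=(1-\kappa)R_{ij}+\kappa/k$ has uniform stationary distribution and $T=(1-\kappa)P$. By Lemmas \ref{lem:ladder} and \ref{lem:spiral}, there is a $u$ such that $A_0^\delta$ has no $\delta$-absorbing subset and $G\le C\delta^{-1}\exp(-c\delta^{-k/2})$. Multiply $u$ by $\eps/\delta$, and decrease $c$ to absorb the factor $C\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Here $\p$ is uniform and $T=-\beta\,\mathrm{Id}$. Write $V=\R^m\times\R$ with $m=k-2$. Let $(w_n,\phi_n)$ be the ladder of Lemma \ref{lem:spiral} for $T'=-(1-\kappa)\mathrm{Id}$. We take a cone over it. Put
\[
\beta'=\frac\beta{1-\kappa}\le\frac12,\qquad o=\Big(0,-\frac{\beta+\beta'}{1+\beta}\Big),\qquad x_n=o+(w_n,1).
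\]
A direct computation gives
\begin{equation}\label{eq:cone}
To=o+(\beta+\beta')(0,1),\qquad Tx_n=o+\beta'(T'w_n,1).
\end{equation}
Give $o$ weight $0$ and $x_n$ weight $\phi_n$. We check that $o,x_0,x_1,\dots$ is a ladder for $T$ with step $c\tau^2$ and a constant depending only on $k$ and $\beta$.

The new base contains the cone with apex $o$ over the ball $o+(c\B\times\{1\})$. Since $\beta\le(\beta+\beta')/(1+\beta)\le\beta+\beta'\le5/6$, this cone contains $To$ and a ball of fixed radius around $0$. This gives (L2), and (L3) at $o$. By \eqref{eq:cone}, (L3) holds at $x_n$ if we move to $x_\xi$ with probability $\beta'$ and to $o$ otherwise.

As for (L1), we have $|To-o|\ge\beta$. Given $n$, choose a unit vector $\theta$ with $\langle\theta,T'w_n\rangle\ge b+\tau^2$, where $b=\max_{j\le n}\langle\theta,w_j\rangle$. The affine function $x\mapsto\langle(\theta,-b),x-o\rangle$ has bounded gradient. It is non-positive at $o,x_0,\dots,x_n$ and at least $\beta\tau^2$ at $Tx_n$.

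The height is at least $\exp(c\tau^{-(k-1)})$, and $\|T\|\le1/2$. Lemma \ref{lem:ladder} gives a $1$-Lipschitz $u$ with $D_0\ge\delta$ and $G\le C\exp(-c\delta^{-(k-1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Let $M$ be the circulant matrix with first row $\frac16(2,\,2+\sqrt3,\,2-\sqrt3)$. In suitable orthonormal coordinates on $V$ we have $T(x,y)=(-y/2,x/2)$. By Lemma \ref{lem:ladder}, it suffices to build a ladder with an absolute constant, step $c\delta$ and height at least $\exp(c\delta^{-1}\log\log(1/\delta))$.

\emph{The points.} Let $l_*>0$ be a small absolute constant. Put
\[
N=\lfloor l_*/\delta\rfloor,\qquad J=\lfloor\tfrac12\log_2(1/\delta)\rfloor,\qquad l_n=n\delta .
\]
Divide the indices into blocks of length $2J$. If $n\equiv i\pmod{2J}$ with $0\le i<2J$, let
\[
s_n=\tfrac54-\tfrac14\,2^{-\max\{i-J,0\}}.
\]
Call $n$ \emph{steep} if $s_{n+1}>s_n$. For any other $n$ we have $s_{n+1}=1$. Let $\eta_n=1/J$ for steep $n$, and $\eta_n=1/2$ otherwise.

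With $X(s,l)=(1-s,1+sl)$, define $\mathbf a=(1,1)$, $\mathbf b=T\mathbf a$, $\mathbf c=T^2\mathbf a$, and
\begin{align*}
\mathbf a_n&=(1-\eta_n)X(s_n,l_n)+\eta_nX(s_{n+1},l_{n+1})=:X(s_n',l_n'),\\
\mathbf b_n&=TX(s_n,l_n),\\
\mathbf c_n&=T^2X(t_n,l_n),\qquad\text{where }t_n=(9+7l_n')/(1+l_nl_n').
\end{align*}
Here $1\le s_n'\le5/4$ and $l_n'-l_n=\delta\eta_ns_{n+1}/s_n'\in[0,\delta/2]$. If $n$ is not steep, then $l_n'-l_n\ge2\delta/5$. The choice of $t_n$ gives
\begin{equation}\label{eq:moves}
\begin{aligned}
T\mathbf b_n&=T^2X(s_n,l_n)=(1-s_n/t_n)\mathbf c+(s_n/t_n)\mathbf c_n,\\
T\mathbf c_n&=X\big((7-t_nl_n)/8,\ l_n'\big)\in[\mathbf a,\mathbf a_n],\\
T\mathbf a_n&=(1-\eta_n)\mathbf b_n+\eta_n\mathbf b_{n+1}.
\end{aligned}
\end{equation}
The ladder is $\mathbf a,\mathbf b,\mathbf c,\ \mathbf b_0,\mathbf c_0,\mathbf a_0,\ \mathbf b_1,\mathbf c_1,\mathbf a_1,\dots,\mathbf b_N$.

\emph{Conditions} (L2) \emph{and} (L3). Let $\varphi_n=J^{e_n}$, where $e_n$ is the number of steep indices below $n$. Give $\mathbf b_n,\mathbf c_n,\mathbf a_n$ the weights $\varphi_n/4,\ \varphi_n,\ 3\varphi_n/4$, and give $\mathbf a,\mathbf b,\mathbf c$ weight $0$. As $e_N\ge N/3$, the height is as required.

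The base contains $(1,1)$, $(-\frac12,\frac12)$, $(-\frac14,-\frac14)$ and $\mathbf c_0=(2+O(\delta),-\frac14)$. So it contains a fixed ball around $0$, as well as $T\mathbf a$, $T\mathbf b$ and $T\mathbf c=(\frac18,-\frac18)$. Since $s_n/t_n\le1/5$, the three splits in \eqref{eq:moves} have expected weights at most $\varphi_n/5$, $3\varphi_n/4$ and $\varphi_n/2$. Each is at most $4/5$ of the current weight.

\emph{Condition} (L1). It is immediate for the first three points. For the others, we use three coordinate systems. For the groups of points named $\mathbf a$, $\mathbf b$ and $\mathbf c$, write a point as $X(s,l)$, $TX(s,l)$ and $T^2X(s,l)$, respectively. In each system $s$ and $sl$ are affine coordinates, and both vanish at the unindexed point of the group. The function $sl$ equals $y-1$, $-2x-1$ and $-4y-1$, respectively, and is at most $-\frac12+O(l_*)$ on the other two groups. Each affine function used below is a small perturbation of $sl$. It thus has bounded gradient and is negative on the other two groups. It is enough that it be non-positive at the points of its own group listed so far, and at least $c\delta$ at the image in question.

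For $T\mathbf b_n$ use $s(l-l_n+\delta)$ in the $\mathbf c$-system. For $T\mathbf c_n$ use $s(l-l_n'+\delta/2)$ in the $\mathbf a$-system, noting that $l_j'\le l_n'-\delta/2$ for $j<n$. For $T\mathbf a_n$ with $n$ not steep, use $s(l-l_n)$ in the $\mathbf b$-system.

For $T\mathbf a_n$ with $n$ steep, use
\[
\psi=s(l-l_n)+J\delta\,\frac{s-s_n}{5/4-s_n}
\]
in the $\mathbf b$-system. The coefficient $J\delta/(5/4-s_n)$ is at most $4J2^J\delta=o(1)$. Clearly $\psi(\mathbf b)<0$. If $j\le n$ is in the block of $n$, then $s_j\le s_n$ and $l_j\le l_n$, so $\psi(\mathbf b_j)\le0$. If $j$ is in an earlier block, then $l_j\le l_n-J\delta$ and $1\le s_j\le5/4$, so again $\psi(\mathbf b_j)\le0$. Finally, $s_{n+1}-s_n=\frac12(5/4-s_n)$ gives $\psi(T\mathbf a_n)=\psi(\mathbf b_{n+1})/J\ge\delta/2$.
\end{proof}

\end{document}
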